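\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cinf}{\hat{\C}}
\newcommand{\T}{\mathcal{T}_B}
\newcommand{\Belt}{\mathrm{Belt}}
\newcommand{\one}{\mathbf{1}}

\title{Higher Bers Maps via Koebe's Distortion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schwarzian derivative maps Teichm\"uller space holomorphically into the
Banach space of bounded quadratic differentials. Buss stated that every
M\"obius covariant polynomial differential operator of weight $m$ gives, in
the same way, a holomorphic map into the bounded $m$-differentials.

We give a short proof of holomorphy, based on one rescaling identity and
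Koebe's distortion theorem. The statement itself needs a correction, because
its defining formula does not always produce bounded differentials. We
determine the operators for which it is true as printed, and our proof covers
all of them. After a change of normalization, the same proof gives a version
for every operator, including both series of higher Schwarzians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point $[\mu]$ of the Teichm\"uller space $\T(G)$ of a Fuchsian group $G$
determines a conformal map of the unit disc $\D$, up to postcomposition with
M\"obius transformations. Taking its Schwarzian derivative gives the
\emph{Bers embedding}. Buss \cite{Buss} replaced the Schwarzian by a complex
polynomial $Q[f]$ in $f'',\ldots,f^{(N)}$ and $(f')^{-1}$ such that, for some
integer $m$,
\begin{equation}\label{cov}
  Q[f\circ g]=(Q[f]\circ g)\,(g')^m
\end{equation}
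for all $g\in\mathrm{PSL}(2,\C)$. He applies $Q$ to the representative
$w^\mu(z)=z+O(z^3)$, called \emph{1-point normalized}. His main theorem
\cite[Thms.~1.1, 3.1]{Buss} asserts that $\beta^Q([\mu])=Q[w^\mu]$ is a
holomorphic map of $\T(G)$ into the space $B_m(\D)$ of bounded
$m$-differentials, for every $G$.

In this generality the assertion is false, since $Q[w^\mu]$ need not belong to
$B_m(\D)$. It may grow too fast, and it may have a pole, because $w^\mu$ may
have one. The second failure occurs even for the first higher Schwarzian. We
prove the assertion for every operator for which it is true, together with a
version valid for all operators. Theorems \ref{main} and \ref{sharp} give the
precise form of the following result.

\begin{thm}\label{intro}
Let $Q$ be as above.
\begin{enumerate}
\item If $\beta^Q$ takes values in $B_m(\D)$ on the universal Teichm\"uller
space, then $\beta^Q:\T(G)\to B_m(\D)$ is holomorphic for every Fuchsian group
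$G$.
\item Normalize the conformal maps by $f(0)=0$, $f'(0)=1$, $f(1)=\infty$
instead. Then $Q$ always induces a bounded holomorphic map
$\T(G)\to B_{m+2\delta}(\D)$. Here $\delta\geq0$ is an explicit integer
depending only on $Q$, and $\delta=0$ if $Q[cf]=Q[f]$ for all constants
$c\neq0$.
\end{enumerate}
\end{thm}

Section \ref{models} fixes the notation and states the two classical theorems
on which the proof rests, those of Ahlfors--Bers and of Koebe.

Section \ref{maps} contains the whole proof of holomorphy. Its idea is to
rescale the \emph{range} of a conformal map along with its domain, so that the
derivative at the centre becomes $1$. The denominators of $Q$ then disappear,
and Koebe's theorem bounds the numerators. No compactness or H\"older estimate
for quasiconformal maps is needed for this bound.

Section \ref{examples} treats the higher Schwarzians, gives the
counterexamples, and shows that our hypotheses on $Q$ are necessary. It ends
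with a comparison with earlier work.

\section{Teichm\"uller Spaces and Admissible Operators}\label{models}

Throughout, $\D^c=\cinf\setminus\overline\D$, \emph{schlicht} means
holomorphic and injective, and $S_f=(f''/f')'-\frac12(f''/f')^2$. For an
integer $n$, let $B_n(\D)$ be the Banach space of holomorphic functions $\phi$
on $\D$ with
$$\|\phi\|_n:=\sup_{z\in\D}\,(1-|z|)^n|\phi(z)|<\infty\;.$$
This norm is equivalent to the hyperbolic sup-norm, which has the weight
$(1-|z|^2)^n$.

\subsection{The Beltrami Model and Two Normalizations}

Let $\Belt(G)$ be the open unit ball in the Banach space of all
$\mu\in L^\infty(\D^c)$ with $(\mu\circ g)\,\overline{g'}/g'=\mu$ for
$g\in G$. Extend $\mu$ by zero to $\D$, and let $W^\mu$ be the quasiconformal
homeomorphism of $\cinf$ with dilatation $\mu$ that fixes $0,1,\infty$. It is
schlicht on $\D$.

\begin{thm}[Ahlfors--Bers \cite{AB}; see also \cite{Nag}]\label{AB}
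The function $(\mu,z)\mapsto W^\mu(z)$ is continuous on $\Belt(G)\times\C$,
and holomorphic in $\mu$ for each fixed $z$.
\end{thm}

The Teichm\"uller space $\T(G)$ is the quotient of $\Belt(G)$ in which $\mu$
and $\nu$ are identified if $W^\nu=M\circ W^\mu$ on $\D$ for some M\"obius
transformation $M$. It carries the quotient topology and complex structure: a
map on an open subset is holomorphic iff its lift to $\Belt(G)$ is \cite{Nag}.
The trivial group $\one$ gives the universal Teichm\"uller space.

Write $W^\mu(z)=a_1z+a_2z^2+\ldots$ on $\D$, where $a_k=a_k(\mu)$ and
$a_1\neq0$, and put
\begin{equation}\label{norm}
  w^\mu:=\frac{a_1W^\mu}{a_1^2+a_2W^\mu}\;,\qquad
  v^\mu:=\frac{W^\mu}{a_1(1-W^\mu)}\;.
\end{equation}
Then $w^\mu(z)=z+O(z^3)$, while $v^\mu(z)=z+O(z^2)$ and $v^\mu(1)=\infty$.
Either set of conditions removes the M\"obius ambiguity, so the restrictions of
$w^\mu$ and $v^\mu$ to $\D$ depend only on $[\mu]$.

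The function $v^\mu$ is always schlicht on $\D$, but $w^\mu$ can have a pole
there. We therefore set
$$\Omega(G):=\{[\mu]\in\T(G):\ a_1^2+a_2W^\mu
  \text{ has no zero on }\overline\D\}\;.$$
By Theorem \ref{AB} and Cauchy's formula, $a_1$ and $a_2$ are continuous in
$\mu$. As $\overline\D$ is compact, $\Omega(G)$ is an open neighbourhood of
$[0]$, and $\sup_\D|w^\mu|$ is locally bounded on its preimage in $\Belt(G)$.

\subsection{Schlicht Functions and Admissible Operators}

\begin{thm}[Koebe's distortion theorem {\cite[Ch.~2]{Duren}}]\label{koebe}
If $F$ is schlicht on $\D$ and $F'(0)=1$, then
$$\frac{1-|z|}{(1+|z|)^3}\leq|F'(z)|\leq\frac{1+|z|}{(1-|z|)^3}
  \qquad\forall z\in\D\;.$$
\end{thm}

\begin{dfn}
A nonzero complex polynomial $Q[f]$ in $f'',\ldots,f^{(N)}$ and $(f')^{-1}$ is
\underline{admissible} of weight $m$ if \eqref{cov} holds for all affine maps
$g(\zeta)=a\zeta+b$, $a\neq0$. It is \underline{M\"obius invariant} if
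$Q[M\circ f]=Q[f]$ for all M\"obius transformations $M$.
\end{dfn}

In particular, every nonzero operator allowed in \cite{Buss} is admissible. We
give the monomial $(f')^{-l}f^{(k_1)}\cdots f^{(k_s)}$ the \emph{degree}
$s-l$. Collecting monomials of equal degree, we obtain
$$Q=\sum_dQ_d\;,\qquad Q_d[af+b]=a^dQ_d[f]\;.$$
The integers $d$ with $Q_d\neq0$ are the \emph{degrees of $Q$}, and
$\delta$ denotes the largest of their absolute values.

\section{Holomorphy of the Induced Maps}\label{maps}

\begin{thm}\label{main}
Let $Q$ be admissible of weight $m$, and let $G$ be any Fuchsian group.
\begin{enumerate}
\item[(a)] $\hat\beta^Q([\mu]):=Q[v^\mu]$ is a bounded holomorphic map
$\T(G)\to B_{m+2\delta}(\D)$.
\item[(b)] If $Q$ has no negative degree, then $\beta^Q([\mu]):=Q[w^\mu]$ is a
holomorphic map $\Omega(G)\to B_m(\D)$.
\item[(c)] If $Q$ is M\"obius invariant, then $\beta^Q$ is a bounded
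holomorphic map $\T(G)\to B_m(\D)$.
\end{enumerate}
\end{thm}

The proof uses two lemmas. The first is the estimate.

\begin{lemma}\label{estimate}
There is a constant $C$, depending only on $Q$, such that for $f$ schlicht on
$\D$, $z\in\D$ and $r=1-|z|$,
$$r^m|Q[f](z)|\leq C\sum_d\big(r|f'(z)|\big)^d\;,$$
where $d$ runs over the degrees of $Q$.
\end{lemma}

\begin{proof}
Let $g(\zeta)=z+r\zeta$. The function $F=(f\circ g)/(rf'(z))$ is schlicht on
$\D$ with $F'(0)=1$, and \eqref{cov} gives
\begin{equation}\label{identity}
  r^mQ[f](z)=Q[f\circ g](0)=\sum_d\big(rf'(z)\big)^d\,Q_d[F](0)\;.
\end{equation}
By Theorem \ref{koebe}, $|F'|\leq12$ on $|\zeta|\leq\frac12$, so Cauchy's
inequalities bound $F''(0),\ldots,F^{(N)}(0)$ independently of $f$ and $z$.
Since $F'(0)=1$, each $Q_d[F](0)$ is a fixed polynomial in these numbers.
\end{proof}

The second lemma is a standard principle going back to Dunford \cite{Dunford}
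(see also \cite{AN}). We include its proof.

\begin{lemma}\label{pointwise}
Let $V$ be open in a complex Banach space and let $\Phi:V\to B_n(\D)$ be
locally bounded. If $\mu\mapsto\Phi(\mu)(z)$ is holomorphic for every
$z\in\D$, then $\Phi$ is holomorphic.
\end{lemma}

\begin{proof}
Suppose $\|\Phi\|_n\leq K$ on the ball of radius $\rho$ about $\mu$, and let
$L_z$ be the derivative of $\Phi(\cdot)(z)$ at $\mu$. Let
$\epsilon=\|\nu\|/\rho\leq\frac12$. By Cauchy's inequalities, the $k$-th
Taylor coefficient of $t\mapsto(1-|z|)^n\Phi(\mu+t\nu)(z)$ has modulus at most
$K\epsilon^k$. Hence, for all $z\in\D$,
\begin{align*}
 (1-|z|)^n|L_z\nu|&\leq K\epsilon\;,\\
 (1-|z|)^n|\Phi(\mu+\nu)(z)-\Phi(\mu)(z)-L_z\nu|&\leq2K\epsilon^2\;.
\end{align*}
The second inequality, applied to $t\nu$ with $t\to0$, shows that
$z\mapsto L_z\nu$ is a locally uniform limit of holomorphic difference
quotients, and so is holomorphic. The two inequalities now say that $L$ is a
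bounded complex linear operator into $B_n(\D)$ and is the Fr\'echet derivative
of $\Phi$ at $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work with the lifts to $\Belt(G)$. Fix $z\in\D$. By Theorem \ref{AB} and
Cauchy's formula, $a_1$, $a_2$ and all $(W^\mu)^{(k)}(z)$ are holomorphic in
$\mu$. By \eqref{norm}, so are the derivatives at $z$ of $v^\mu$ and, for
$[\mu]\in\Omega(G)$, of $w^\mu$. The first derivatives do not vanish, so
$Q[v^\mu](z)$ and $Q[w^\mu](z)$ are holomorphic in $\mu$ on the respective
sets. By Lemma \ref{pointwise}, it remains to bound the norms. Let $r=1-|z|$.

(a) Theorem \ref{koebe} gives $r^2/8\leq r|(v^\mu)'(z)|\leq2r^{-2}$. Each term
of the sum in Lemma \ref{estimate} is therefore at most
$8^\delta r^{-2\delta}$, and $\|Q[v^\mu]\|_{m+2\delta}$ is bounded
independently of $\mu$.

(b) Cauchy's inequality gives $r|(w^\mu)'(z)|\leq\sup_\D|w^\mu|$, which is
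locally bounded in $\mu$. As all $d\geq0$, Lemma \ref{estimate} shows that
$\|Q[w^\mu]\|_m$ is locally bounded.

(c) Invariance under $f\mapsto af$ forces $\delta=0$. Since $w^\mu$ is a
M\"obius transform of $v^\mu$, we have $Q[w^\mu]=Q[v^\mu]$; in particular the
singularity at a pole of $w^\mu$ is removable. Now (a) applies.
\end{proof}

\section{Higher Schwarzians and the Scope of the Theorem}\label{examples}

\subsection{Higher Bers Maps}

The higher Schwarzians studied in \cite{Buss} are, for $n\geq3$, the $A$
series of Schippers \cite{Schippers} and the $B$ series, which appears in
\cite{Bertilsson}:
\begin{gather*}
 \sigma^A_3[f]=S_f\;,\qquad
 \sigma^A_{n+1}[f]=\sigma^A_n[f]'-(n-1)\frac{f''}{f'}\,\sigma^A_n[f]\;,\\
 \sigma^B_n[f]=-2(f')^{\frac n2-1}\frac{d^{n-1}}{dz^{n-1}}(f')^{1-\frac n2}\;.
\end{gather*}

\begin{cor}
For every Fuchsian group $G$, every $n\geq3$ and $\bullet\in\{A,B\}$, the maps
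$[\mu]\mapsto\sigma_n^\bullet[v^\mu]$ on $\T(G)$ and
$[\mu]\mapsto\sigma_n^\bullet[w^\mu]$ on $\Omega(G)$ are holomorphic with
values in $B_{n-1}(\D)$.
\end{cor}

\begin{proof}
Put $T=f''/f'$. Then $T^{(j)}$ is admissible of weight $j+1$ and has degree
$0$. The recursion for $\sigma_n^A$ and the formula
$\sigma^B_n[f]=-2\big(\frac d{dz}+(1-\frac n2)T\big)^{n-1}1$ show that both
operators are linear combinations of products of the $T^{(j)}$ of total weight
$n-1$. Apply Theorem \ref{main} with $m=n-1$ and $\delta=0$.
\end{proof}

\subsection{Two Counterexamples}\label{counter}

We use the standard fact that a conformal map of $\D$ onto a quasidisc extends
to a quasiconformal homeomorphism of $\cinf$ \cite{Lehto}. Domains bounded by
an analytic Jordan curve, and M\"obius images of a quadrant, are quasidiscs.
If such a map has the form $z+O(z^3)$, it equals $w^\mu|_\D$ for some
$\mu\in\Belt(\one)$.

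\subsubsection{Growth at the boundary}
The operator $Q[f]=S_f/f'$ satisfies \eqref{cov} with $m=1$ for all M\"obius
transformations $g$. The odd function
$f(z)=2\tanh(\frac12\operatorname{artanh}z)$ is 1-point normalized and maps
$\D$ onto a lens with right angles at $\pm2$. One computes
$(1-z^2)f'=1-f^2/4$ and $S_f=\frac32(1-z^2)^{-2}$. Hence, for real $x$,
$$(1-x^2)\,Q[f](x)=\frac{6}{4-f(x)^2}\longrightarrow\infty
  \qquad(x\to\pm1)\;,$$
and $Q[f]\notin B_1(\D)$. No other normalization helps: replacing $f$ by
$M\circ f$ divides this expression by $M'(f(x))$, which stays bounded at one
of the two ends at least.

\subsubsection{A pole in the disc}
Let $k(z)=\frac1z-\frac{3z}{4-2z}$. Then
\begin{equation}\label{quotient}
  zy\,\frac{k(z)-k(y)}{y-z}=\frac{2\big((2-z)-y(1-2z)\big)}{(2-z)(2-y)}\;.
\end{equation}
This does not vanish for $z,y\in\D$, because $|1-2z|<|2-z|$ there. So $k$ is
injective on $\D$. It vanishes at $(\sqrt{13}-1)/3<\frac9{10}$, and
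$S_k=\frac92(1-z+z^2)^{-2}$. The function
$$k_0(z):=\tfrac9{10}\,k\big(\tfrac9{10}z\big)=\tfrac1z+O(z)$$
is therefore injective on $|z|<\frac{10}9$ and has a zero $p\in\D$. Thus
$f=1/k_0$ is of the form $w^\mu|_\D$ and has a simple pole at $p$, with
$S_f(p)\neq0$. Consequently $\sigma^A_4[f]=S_f'-2(f''/f')S_f$ has a pole at
$p$ and does not lie in $B_3(\D)$. This operator also satisfies \eqref{cov}
for all M\"obius transformations $g$, since it equals
$(f')^2\big(S_f/(f')^2\big)'$.

\subsection{Necessity of the Hypotheses}

Both examples reflect a general obstruction.

\begin{thm}\label{sharp}
Let $Q$ be admissible of weight $m$.
\begin{enumerate}
\item[(i)] If $Q[w^\mu]\in B_m(\D)$ for all $[\mu]\in\Omega(\one)$, then $Q$
has no negative degree.
\item[(ii)] If $Q[w^\mu]\in B_m(\D)$ for all $[\mu]\in\T(\one)$, then $Q$ is
M\"obius invariant.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $N\geq3$.

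(i) Suppose that the least degree $d_0$ of $Q$ is negative. For a polynomial
$P$ of degree at most $N$ and $z\in\D$, put
$$u=(1-z)^i\;,\qquad\psi(z)=(1-z)P(u)\;,\qquad h(z)=z^3\psi(z)\;,$$
using the principal branch. Since $|u|\leq e^{\pi/2}$ and
$\psi'=-P(u)-iuP'(u)$, we have $|h'|\leq\frac12$ on $\D$ when the coefficients
of $P$ are small. Setting $h(z)=h(1/\bar z)$ outside the disc extends $h$ to a
$\frac12$-Lipschitz function on $\C$. Then $f(z)=z+h(z)$ is an
orientation-preserving bi-Lipschitz homeomorphism of $\C$. It is 1-point
normalized, so $f=w^\mu$ with $[\mu]\in\Omega(\one)$.

As $u$ is a local coordinate at $z=0$, the map
$P\mapsto(\psi(0),\ldots,\psi^{(N)}(0))$ is a linear isomorphism. We can
therefore choose a small $P$ for which $F(\zeta)=\zeta+\psi(\zeta)$ satisfies
$F'(0)\neq0$ and $Q_{d_0}[F](0)\neq0$. For $r=e^{-2\pi j}$, $j=1,2,\ldots$, we
have $r^i=1$, and so $\psi(1-r+r\zeta)=r\psi(\zeta)$. This gives
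$$f(1-r+r\zeta)=1-r+rF_r(\zeta)\;,\qquad
  F_r(\zeta):=\zeta+(1-r+r\zeta)^3\psi(\zeta)\;.$$
As $j\to\infty$, $F_r\to F$ uniformly on $\D$, and \eqref{cov} yields
$$r^mQ[f](1-r)=\sum_dr^dQ_d[F_r](0)=r^{d_0}\big(Q_{d_0}[F](0)+o(1)\big)\;.$$
This is unbounded, so $Q[f]\notin B_m(\D)$, a contradiction.

(ii) By (i), $Q$ has no negative degree. With $T=f''/f'$ we have
$T'=S_f+\frac12T^2$. By induction, $f^{(l)}/f'$ is a polynomial in
$T,S_f,\ldots,S_f^{(l-3)}$. Hence
$$Q[f]=\sum_{d,j\geq0}(f')^d\,T^j\,R_{d,j}\big(S_f,\ldots,S_f^{(N-3)}\big)$$
with polynomials $R_{d,j}$. Let $n$ be the largest value of $2d+j$ with
$R_{d,j}\neq0$. If $f$ has a simple pole at $p$ with residue $c$, then $S_f$
is holomorphic at $p$, and
\begin{equation}\label{leading}
 \lim_{z\to p}(z-p)^nQ[f](z)
 =\sum_{2d+j=n}(-c)^d(-2)^jR_{d,j}\big(S_f(p),\ldots,S_f^{(N-3)}(p)\big)\;.
\end{equation}
The summands carry different powers of $c$, so the right side is a nonzero
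polynomial in $c,S_f(p),\ldots,S_f^{(N-3)}(p)$.

Take $k_0$ and $p$ from Section \ref{counter}, and let $h=k_0+z(z-p)P(z)$,
where $P$ is a polynomial of degree at most $N-1$. By \eqref{quotient}, the
function $zy\,(h(z)-h(y))/(y-z)$ has no zero on the compact set
$|z|,|y|\leq\frac{11}{10}$ when $P=0$. The same then holds for small $P$. For
these $P$, the function $f=1/h=z+O(z^3)$ is injective near $\overline\D$, and
so is of the form $w^\mu$ on $\D$. It has a pole at $p$ with residue
$c=1/h'(p)$, and $S_f=S_h$.

As $P$ varies, $(h'(p),\ldots,h^{(N)}(p))$ fills an open subset of $\C^N$.
Since $S_h^{(l-3)}$ equals $h^{(l)}/h'$ plus terms involving only lower
derivatives, $(c,S_f(p),\ldots,S_f^{(N-3)}(p))$ also fills an open set. Thus
\eqref{leading} is nonzero for some small $P$. But $Q[f]$ has no pole by
hypothesis, so $n=0$. Therefore $Q[f]=R_{0,0}(S_f,\ldots,S_f^{(N-3)})$, which
is M\"obius invariant.
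\end{proof}

Theorem \ref{intro}(1) follows from Theorems \ref{sharp}(ii) and
\ref{main}(c), and Theorem \ref{intro}(2) is Theorem \ref{main}(a). In
particular, \cite[Thm.~3.1]{Buss} holds as printed exactly for the M\"obius
invariant operators.

The domain in Theorem \ref{main}(b) is also the natural one: $\Omega(G)$ is
the largest open set on which $w^\mu$ is schlicht on $\D$. Indeed, suppose
$w^\mu(p)=\infty$ with $|p|=1$, and put
$E(t,z)=a_1(t\mu)^2+a_2(t\mu)W^{t\mu}(z)$ for $|t|<1/\|\mu\|_\infty$. Then
$E(0,p)=1$ and $E(1,p)=0$. By Hurwitz's theorem, $E(\cdot,sp)$ has zeros
tending to $1$ as $s\uparrow1$. So $[\mu]$ is a limit of points $[t\mu]$ for
which $w^{t\mu}$ has a pole in $\D$.

\subsection{Earlier Work and Further Remarks}

\subsubsection{The original argument}
Affine rescaling of the domain is already used in \cite[Lemma 3.2]{Buss}.
There the derivatives of the rescaled maps are bounded by transporting Beltrami
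coefficients and invoking normality and uniform H\"older continuity of
quasiconformal maps. This gives upper bounds only. It does not control
$(f\circ g)'(0)^{-1}=(rf'(z))^{-1}$, which enters $Q$ and is unbounded even
when $f$ is the identity. Identity \eqref{identity} replaces these steps and
shows exactly how that factor enters. The single Taylor expansion in Lemma
\ref{pointwise} replaces the two successive difference-quotient estimates of
\cite[Lemma 3.3]{Buss}.

\subsubsection{Classical ingredients and related results}
Combining a norm bound with pointwise holomorphy is the classical way to treat
the Bers projection (see \cite{Nag}); for a recent use see
\cite[Lemma 4.1]{Matsuzaki}. The function $F$ in Lemma \ref{estimate} is an
affine version of the Koebe transform, the device behind the Kraus--Nehari
bound for $S_f$. Sharp bounds for the two series of higher Schwarzians are in
\cite{Schippers} and \cite{Bertilsson}; we do not need them.

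Sending a boundary point to $\infty$ is familiar from Zhuravlev's
pre-Schwarzian model of the universal Teichm\"uller space, described in
\cite[Section 3]{Matsuzaki}. Holomorphy of the pre-Schwarzian map in that
model is the case $Q=f''/f'$ of Theorem \ref{main}(a). The other operators of
degree $0$ could be reached from that case by induction, using that
differentiation and multiplication are bounded between the spaces $B_n(\D)$.
Identity \eqref{identity} makes these extra steps unnecessary and handles all
degrees at once.

Particular series of operators have also been studied on the BMO and
Weil--Petersson Teichm\"uller spaces, where the norms are different
\cite{TJ1,TJ2,HSZ}. We know of no proof for the general class of operators
other than the argument in \cite{Buss}.

\subsubsection{Individual groups}
Theorem \ref{sharp} concerns the assertion for all Fuchsian groups at once,
and its proof uses $G=\one$. A particular group can allow more operators, for
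instance when $\T(G)$ is a point.

\begin{question}
For a given nontrivial Fuchsian group $G$, which admissible operators satisfy
$Q[w^\mu]\in B_m(\D)$ for all $[\mu]\in\T(G)$?
\end{question}

\end{document}
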